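\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pos}[2]{\langle #1,#2\rangle}

\title{A Short Proof that Guarding Terrains is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The terrain guarding problem asks for the fewest points on an $x$-monotone polygonal chain that together see the whole chain. King and Krohn proved it NP-hard, both for guards at vertices and for guards anywhere on the chain. We give a short proof of both results, with a formula for every coordinate.

The reduction is from PLANAR VERTEX COVER. The terrain is inscribed in the curve $y=-1/x^2$, whose tangent at abscissa $-2a$ meets the curve again at abscissa $a$. We cut triangular notches into the terrain along these tangents. No other shape is used, and all the visibilities we need follow from concavity and one algebraic identity.
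\end{abstract}

\section{Introduction}

A \emph{terrain} $T$ is a polygonal chain whose vertices have rational coordinates and strictly increasing abscissas. Two points of $T$ \emph{see} each other if no point of the segment joining them lies strictly below $T$. In the \emph{terrain guarding problem} we are given $T$ and an integer, and we must decide whether that many guards on $T$ can see all of $T$. Guards must stand at vertices in the \emph{discrete} version, and may stand anywhere on $T$ in the \emph{continuous} version. Another discrete form of the problem lists, as part of the input, finite sets of allowed guards and of points to be seen.

The problem is a relative of the art gallery problem for polygons, whose hardness was shown by Lee and Lin \cite{LL86}. For terrains the question stayed open much longer. A proof announced by Chen \textit{et al.} \cite{CEU95} in 1995 was not completed, and progress came first on approximation, with constant factors \cite{BKM07,CV07,K06,E11} and then a PTAS \cite{G14}. What makes a reduction difficult is that sight lines over a terrain cannot cross freely: for points $p,q,r,s$ in left to right order, if $p$ sees $r$ and $q$ sees $s$, then $p$ sees $s$ \cite{BKM07}.

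King and Krohn \cite{KK09} settled the question in 2009 with a reduction from planar 3SAT. It passes a truth assignment between the two sides of a valley, using gadgets for variables, mirroring, deletion, inversion and clauses. The deletion and clause gadgets each have an upward and a downward form, and the gadgets are specified by drawings and by adjustments to their sight lines. Bonnet and Giannopoulos \cite{BG19} adapted this reduction, gadget by gadget, to orthogonal terrains. These two are the closest earlier proofs that we know of. Friedrichs \textit{et al.} \cite{F16} showed that the continuous version belongs to NP.

In this paper we reprove the theorem of King and Krohn with one geometric gadget, a triangular notch. We determine exactly which points of the entire terrain see the bottom of a notch. It follows at once that gadgets do not interfere, and that guards gain nothing by leaving the vertices. The only results we quote are two classical facts about planar graphs.

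Several ideas are inherited. Starting from a planar problem, sending information across a valley, and forcing guards with hard-to-see points all come from \cite{KK09}. A valley with concave sides and triangular pockets, analyzed as a finite domination problem, appears in \cite{BG19}. Identity~(\ref{eq:line}) below is a form of the classical collinearity rule on a cuspidal cubic, and stretching a vertex into a path of even length is a standard device in vertex cover reductions. Our contribution is to place the terrain on this cubic and to build the whole reduction from its tangents.

Section 2 describes the source problem and the plan. Section 3 contains the construction and its proof, and Section 4 concludes. The appendix works through an example.

\section{Reduction: Overview}

We use the following two results.

\begin{enumerate}
\item Deciding whether a planar graph has a vertex cover of size at most $c$ is NP-complete \cite{GJS76}.
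\item Every planar graph has a \emph{visibility representation}, which can be found in polynomial time \cite{RT86,TT86}. In it the vertices are pairwise disjoint vertical segments, called bars, and each edge is a horizontal segment that joins the bars of its two ends and meets no other bar.
\end{enumerate}

Let $G$ be a planar graph with $n\ge 2$ vertices, none of them isolated, and $m$ edges. Take a visibility representation of $G$. Number the vertices $1,\dots,n$ from left to right and the edges $e_1,\dots,e_m$ from bottom to top, breaking ties arbitrarily. Let $\alpha_v$ and $\beta_v$ be the smallest and largest index of an edge at $v$. Then
\begin{equation}\label{eq:planar}
\text{if $e_k=uv$ and $u<t<v$, then $k\notin[\alpha_t,\beta_t]$,}
\end{equation}
since otherwise the bar of $t$ would meet the segment of $e_k$. This is our only use of planarity.

The terrain will be a valley divided into \emph{rows}, which lie alternately on its left and right sides. A vertex $v$ becomes a \emph{wire}, with one \emph{node} in each of the rows $2\alpha_v,\dots,2\beta_v$. Notches force a guard onto at least one of any two successive nodes. The cheapest way to comply is to take the nodes in odd rows. For one more guard we can take those in even rows, which corresponds to putting $v$ in the cover. By (\ref{eq:planar}), the wires of the two ends of $e_k$ are neighbors in row $2k$, and a notch between them demands a guard on one of the two. Finally, one \emph{sentinel} per row watches the terrain outside the notches. We will show that $G$ has a vertex cover of size at most $c$ if and only if $c+\kappa$ guards suffice, where
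\[
\kappa=(2m+2)+\sum_{v=1}^n(\beta_v-\alpha_v).
\]

\section{Reduction: Gadgets}

Sections 3.1 and 3.2 contain the geometry. Sections 3.3--3.5 choose the positions of the notches, and Sections 3.6 and 3.7 count guards.

\subsection{The Valley}

For $x\neq 0$ let $f(x)=-1/x^2$ and $P(x)=(x,f(x))$. We call the graph of $f$ \emph{the curve}. It is symmetric about the $y$-axis, and each of its two branches is strictly concave. For distinct nonzero $a$ and $b$, the line $y=\ell_{a,b}(x)$ through $P(a)$ and $P(b)$ satisfies
\begin{equation}\label{eq:line}
\ell_{a,b}(x)-f(x)=\frac{(x-a)(x-b)\bigl(ab+(a+b)x\bigr)}{a^2b^2x^2}.
\end{equation}
Indeed, the numerator expands to $(a+b)x^3-(a^2+ab+b^2)x^2+a^2b^2$. So adding $f(x)$ to the right side gives an affine function, and this function agrees with $f$ at $a$ and $b$. In particular the line $\ell_a=\ell_{a,-2a}$ has slope $-1/(4a^3)$, and
\begin{equation}\label{eq:tangent}
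\ell_a(x)-f(x)=\Bigl(1-\frac xa\Bigr)\frac{(x+2a)^2}{4a^2x^2}.
\end{equation}

Let $X$ be a finite set of nonzero integers containing both signs. We assume that
\begin{equation}\label{eq:center}
\text{if $x$ is the smallest positive or the largest negative element of $X$, then $-2x\notin X$.}
\end{equation}
Choose some pairs $(a,b)$ of consecutive elements of $X$ that have the same sign, written so that $|a|<|b|$. For each chosen pair let $W(a,b)$ be the point of $\ell_a$ with abscissa $(a+b)/2$. The terrain $T$ is obtained by joining, from left to right, the points $P(x)$ for $x\in X$ and the points $W(a,b)$. The subchain $P(a),W(a,b),P(b)$ is the \emph{notch} $(a,b)$, and $W(a,b)$ is its \emph{bottom}; see Figure~\ref{fig:notch}. By (\ref{eq:tangent}), every bottom is strictly below the curve. Hence no vertex of $T$ is above the curve.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=2.6,dot/.style={circle,fill,inner sep=1.4pt}]
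\draw[gray,dotted,thick,domain=0.8:3,samples=60] plot (\x,{-1/(\x*\x)});
\draw[gray,dotted,thick,domain=0.8:3,samples=60] plot ({-\x},{-1/(\x*\x)});
\draw[thick] (-2.8,-0.128)--(-2,-0.25)--(-1.3,-0.592)--(-0.9,-1.235)--(0.85,-1.384)--(1,-1)--(1.3,-1.075)--(1.6,-0.391)--(2.8,-0.128);
\draw[dashed] (-3,0)--(1,-1);
\node[dot,label=above right:{$P(-2a)$}] at (-2,-0.25) {};
\node[dot,label=below left:{$P(a)$}] at (1,-1) {};
\node[dot,label=below right:{$W(a,b)$}] at (1.3,-1.075) {};
\node[dot,label=above left:{$P(b)$}] at (1.6,-0.391) {};
\node at (-0.2,-0.6) {$\ell_a$};
\end{tikzpicture}
\caption{A terrain with one notch. The curve is dotted.}
\label{fig:notch}
\end{figure}

We will use two elementary facts. A segment between two points of $T$ is nowhere below $T$ if no vertex lies strictly above it. And if an $x$-monotone convex path is nowhere below $T$, then all points of $T$ on the path see each other, because chords of the path lie on or above it.

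\begin{lemma}\label{lem:across}
If $a,b\in X$ have opposite signs and $|a|/2\le |b|\le 2|a|$, then $P(a)$ sees $P(b)$.
\end{lemma}

\begin{proof}
The hypothesis is symmetric, so let $b<0<a$. The affine function $ab+(a+b)x$ takes the values $a(a+2b)\le 0$ at $x=a$ and $b(2a+b)\le 0$ at $x=b$. It is therefore nonpositive on $[b,a]$, as is $(x-a)(x-b)$. By (\ref{eq:line}) the segment is nowhere below the curve, so no vertex is strictly above it.
\end{proof}

\subsection{The Notch}

The \emph{viewer set} of the notch $(a,b)$ is $\{a,b,-2a\}\cap X$.

\begin{lemma}\label{lem:notch}
Let $(a,b)$ be a notch with bottom $W$.
\begin{enumerate}
\item[(i)] If $x$ is in its viewer set, then $P(x)$ sees the entire notch.
\item[(ii)] If a point $q$ of $T$ outside the notch sees $W$, then $-2a\in X$ and $q=P(-2a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume $0<a<b$.

(i) The line $\ell_a$ has negative slope, so $W$ is lower than $P(a)$, which is lower than $P(b)$. Thus the notch is a convex path. If $-2a\in X$, extend this path along $\ell_a$ to $P(-2a)$. It remains convex, and by Lemma~\ref{lem:across} it is nowhere below $T$.

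(ii) Suppose $q$ is to the left of $P(a)$. Since $W$ and $P(a)$ lie on $\ell_a$, the point $q$ must be on or above $\ell_a$, or else $P(a)$ would block its view. By (\ref{eq:tangent}), every vertex to the left of $P(a)$ is strictly below $\ell_a$, except for $P(-2a)$ when $-2a\in X$. By (\ref{eq:center}), no edge of $T$ joins $P(-2a)$ to $P(a)$. So the interiors of all edges to the left of $P(a)$ are strictly below $\ell_a$ as well, which leaves only $q=P(-2a)$.

Suppose $q$ is to the right of $P(b)$. Then $q$ must be on or above the line $\lambda$ through $W$ and $P(b)$. The function $f-\lambda$ is concave for $x>0$, positive at the abscissa of $W$, and zero at $b$. Hence it is negative for $x>b$. All vertices to the right of $P(b)$, and therefore all points of $T$ to the right of $P(b)$, are strictly below $\lambda$. This is a contradiction.
\end{proof}

It remains to choose $X$ and the notches. Let $K=10mn$. For integers $r\ge 1$ and $|j|\le 4mn$, the number in \emph{row} $r$ and \emph{column} $j$ is
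\[
\pos rj=(-2)^r(K+j).
\]
Even rows are positive and odd rows are negative. Among numbers of one sign, the absolute value increases with the lexicographic order of $(r,j)$, because $4(K-4mn)>K+4mn$. Also
\[
-2\pos rj=\pos{r+1}{j}.
\]
So the possible third viewer of a notch is in the next row, in the column of the notch's inner end. The set $X$ consists of the nodes and helpers of Section 3.3 and the sentinels and partners of Section 3.5.

\subsection{Wire Gadget}

The wire of a vertex $v$ has nodes $v_r$ for $2\alpha_v\le r\le 2\beta_v$. Its first node is $\pos{2\alpha_v}{2mv}$. Given a node $v_r=\pos rj$ with $r<2\beta_v$, we add a \emph{helper} next to it and define the next node by one of two rules (Figure~\ref{fig:wires}).

\begin{itemize}
\item If $r=2k$ and $v$ is the larger end of $e_k$, the helper is $\pos{r}{j+1}$, and $v_{r+1}=\pos{r+1}{j}$.
\item Otherwise the helper is $\pos{r}{j-1}$, and $v_{r+1}=\pos{r+1}{j-1}$.
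\end{itemize}
In both cases we put a notch $(a,b)$ between $v_r$ and its helper, and in both cases $v_{r+1}=-2a$.

A wire takes at most $2m-2$ steps, so the wire of $v$ and its helpers stay within columns $2m(v-1)+2,\dots,2mv+1$. These ranges are positive, pairwise disjoint, and ordered by $v$.

\paragraph{Local Summary of Wire Gadget:} For $2\alpha_v\le r<2\beta_v$ there is a notch whose viewer set consists of $v_r$, $v_{r+1}$ and the helper of $v_r$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=1.1,
 nd/.style={circle,fill,inner sep=2pt},
 hp/.style={circle,draw,fill=white,inner sep=1.8pt}]
\node[left] at (0,0) {row $2k$};
\node[left] at (0,1) {row $2k+1$};
\node[left] at (0,2) {row $2k+2$};
\draw[very thick] (2,0)--(8,0) (1,1)--(2,1) (6,1)--(7,1);
\draw[dashed] (2,0)--(2,1) (1,1)--(1,2) (7,0)--(7,1) (6,1)--(6,2) (3,0)--(3,0.85);
\node[nd,label=below:{$u_{2k}$}] at (3,0) {};
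\node[nd,label=above:{$u_{2k+1}$}] at (2,1) {};
\node[nd,label=above:{$u_{2k+2}$}] at (1,2) {};
\node[nd,label=below:{$v_{2k}$}] at (7,0) {};
\node[nd,label=right:{$v_{2k+1}$}] at (7,1) {};
\node[nd,label=above:{$v_{2k+2}$}] at (6,2) {};
\node[hp] at (2,0) {};
\node[hp] at (1,1) {};
\node[hp] at (8,0) {};
\node[hp] at (6,1) {};
\node at (3,1) {$\times$};
\end{tikzpicture}
\caption{Two wires at an edge $e_k=uv$ with $u<v$, drawn by row and column. Nodes are black and helpers are white. Each thick segment between two points is a notch $(a,b)$, and a dashed segment leads from $a$ to $-2a$. The position marked $\times$ is not in $X$.}
\label{fig:wires}
\end{figure}

\subsection{Edge Gadget}

For each edge $e_k=uv$ with $u<v$ we add the notch $(u_{2k},v_{2k})$. These two numbers are consecutive in $X$. By (\ref{eq:planar}) no wire between those of $u$ and $v$ has a point in row $2k$, and the helpers of $u_{2k}$ and $v_{2k}$, if present, lie outside the interval between them.

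Let $u_{2k}=\pos{2k}{j}$. Only the wire of $u$ uses column $j$. If this wire continues to row $2k+1$, it occupies columns $j-1$ and $j-2$ there. Hence $-2u_{2k}=\pos{2k+1}{j}$ is not in $X$.

\paragraph{Local Summary of Edge Gadget:} For each edge $e_k=uv$ there is a notch with viewer set $\{u_{2k},v_{2k}\}$.

\subsection{Sentinel Gadget}

For $1\le r\le 2m+2$ we add the \emph{sentinel} $s_r=\pos{r}{-2r}$, its \emph{partner} $s'_r=\pos{r}{-2r+1}$, and the notch $(s_r,s'_r)$. Their columns are negative, so they avoid the wires, and are at least $-4m-4\ge -4mn$. The only negative columns used in row $r+1$ are $-2r-2$ and $-2r-1$, so $-2s_r\notin X$. As $s_1$ and $s_2$ are the elements of $X$ nearest to $0$ on the two sides, this also verifies (\ref{eq:center}). The terrain $T$ is now fully defined.

\begin{lemma}\label{lem:sentinel}
Every edge of $T$ that is not part of a notch is entirely seen by some $P(s_r)$.
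\end{lemma}

\begin{proof}
The edge $P(s_1)P(s_2)$ is seen by its ends. The wires lie in rows $2,\dots,2m$, so $T$ begins and ends with the notches of $s_{2m+1}$ and $s_{2m+2}$. Hence any other edge outside the notches joins points $P(x)$ and $P(x')$ with $x$ and $x'$ in the closed interval between $s_r$ and $s_{r+2}$, for some $1\le r\le 2m$. By the definition of the sentinels,
\[
|s_{r+1}|/2\le |s_r|\qquad\text{and}\qquad |s_{r+2}|\le 2|s_{r+1}|.
\]
So by Lemma~\ref{lem:across}, $P(s_{r+1})$ sees both $P(x)$ and $P(x')$. Say $|x|<|x'|$. Then $P(x)$ is on or below the segment from $P(s_{r+1})$ to $P(x')$. The path $P(s_{r+1}),P(x),P(x')$ is thus convex and nowhere below $T$, and $P(s_{r+1})$ sees the whole edge.
\end{proof}

\paragraph{Local Summary of Sentinel Gadget:} For each $r$ there is a notch with viewer set $\{s_r,s'_r\}$. Guards at all the sentinels see everything outside the notches.

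\subsection{Putting it all Together}

\begin{lemma}\label{lem:main}
For every integer $c$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has a vertex cover of size at most $c$.
\item[(b)] Some set of at most $c+\kappa$ vertices of $T$ sees all of $T$.
\item[(c)] Some set of at most $c+\kappa$ points of $T$ sees the bottoms of all notches.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d_v=\beta_v-\alpha_v$, so that the wire of $v$ is a path with $2d_v+1$ nodes.

(a)$\Rightarrow$(b). Let $C$ be a vertex cover. Select all $2m+2$ sentinels, the $d_v+1$ nodes in even rows for each $v\in C$, and the $d_v$ nodes in odd rows for each $v\notin C$. These $|C|+\kappa$ numbers meet every viewer set. Guards at the corresponding vertices see all the notches by Lemma~\ref{lem:notch}(i), and the rest of $T$ by Lemma~\ref{lem:sentinel}.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Discard any guard that sees no bottom. By Lemma~\ref{lem:notch}(ii), a remaining guard that is not of the form $P(x)$ with $x\in X$ lies in the interior of a notch and sees the bottom of that notch only. Move it to an end of the notch. By Lemma~\ref{lem:notch}(ii) again, the abscissas of the guards now form a set $Y\subseteq X$ that meets every viewer set. Each helper and each partner belongs to just one viewer set, so we may replace it in $Y$ by its node or its sentinel. After this, $Y$ contains every sentinel, at least one of any two successive nodes of a wire, and at least one of $u_{2k},v_{2k}$ for each edge $e_k=uv$.

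Let $C$ be the set of vertices $v$ for which $Y$ contains a node $v_r$ with $r$ even. Then $C$ is a vertex cover. The wire of $v$ contains $d_v$ disjoint pairs of successive nodes, so it has at least $d_v$ nodes in $Y$. If $v\in C$, these pairs can be chosen to avoid an even-row node of $Y$, because such a node has an even number of nodes before it and after it. The wire then has at least $d_v+1$ nodes in $Y$. Therefore $|C|+\kappa\le|Y|\le c+\kappa$.
\end{proof}

The set $X$ consists of $O(mn)$ integers of absolute value at most $2^{2m+2}\cdot 14mn$. Each coordinate of $T$ is a fixed rational function of at most two of them, and so has $O(m+\log n)$ bits. Thus $T$ and $\kappa$ can be computed in polynomial time, and the equivalence of (a) and (b) gives the theorem of King and Krohn.

\begin{theorem}
The discrete version of terrain guarding is NP-hard.
\end{theorem}

The same holds if only the vertices have to be seen, since that condition follows from (b) and implies (c). In particular the form with finite sets of allowed guards and of points to be seen is NP-hard.

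\subsection{Continuous Version}

The statement that at most $c+\kappa$ arbitrary points of $T$ see all of $T$ also follows from (b) and implies (c). So the same reduction proves the following.

\begin{theorem}
The continuous version of terrain guarding is NP-hard.
\end{theorem}

\section{Conclusion and Future Work}

On a terrain inscribed in $y=-1/x^2$, guarding the notches amounts to hitting sets of the form $\{a,b,-2a\}\cap X$, and these sets can express planar vertex cover. Our coordinates have polynomially many bits but exponential magnitude, since the valley doubles in width with each row. It would be interesting to have an equally short reduction with polynomially bounded integer coordinates. The reduction also leaves untouched the question, raised in \cite{KK09}, of fixed-parameter tractability in the number of guards.

\appendix
\section*{Appendix: Reduction Example}

This example is an illustration and is not needed for the proof. Let $G$ be the triangle with $e_1=\{1,2\}$, $e_2=\{2,3\}$ and $e_3=\{1,3\}$. This numbering satisfies (\ref{eq:planar}). The wires of $1$, $2$ and $3$ occupy rows $2$--$6$, $2$--$4$ and $4$--$6$ respectively. We have $K=90$ and $\kappa=8+(2+1+1)=12$. The table lists all of $X$, with helpers and partners in parentheses.

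\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
row & sentinel & wire 1 & wire 2 & wire 3 & edge notch\\ \hline
1 & $-176\ (-178)$ & & & & \\
2 & $344\ (348)$ & $(380)\ 384$ & $408\ (412)$ & & $384,\ 408$\\
3 & $-672\ (-680)$ & $(-752)\ {-760}$ & $(-808)\ {-816}$ & & \\
4 & $1312\ (1328)$ & $(1488)\ 1504$ & $1616$ & $1728\ (1744)$ & $1616,\ 1728$\\
5 & $-2560\ (-2592)$ & $(-2944)\ {-2976}$ & & $(-3424)\ {-3456}$ & \\
6 & $4992\ (5056)$ & $5888$ & & $6848$ & $5888,\ 6848$\\
7 & $-9728\ (-9856)$ & & & & \\
8 & $18944\ (19200)$ & & & &
\end{tabular}
\end{center}

Each two-number entry is a notch. For instance, the notch $(380,384)$ has the third viewer $-760$, while $(384,408)$ has no third viewer because $-768\notin X$. The cover $\{1,2\}$ gives guards at the eight sentinels and at the abscissas $384$, $1504$, $5888$, $408$, $1616$ and $-3456$. These $14$ guards see the whole terrain. Since no single vertex covers a triangle, $13$ guards do not suffice.

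\end{document}
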